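\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\title{Exact $\hbar$ corrections of the trace formula\\
for a chaotic many body system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct the quantum corrections of the trace formula for a lattice of
$N$ coupled, nonlinearly perturbed cat maps, with estimates uniform in $N$
and in the time $T$. Below a value of $\hbar$ fixed by the local
interaction alone, the trace of the propagator is exactly a sum over
classical periodic orbits. Each orbit carries its Gutzwiller weight times
the exponential of a sum of $NT$ quasi-local corrections. The $\hbar$
expansion of these corrections follows from ordinary differential
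equations. Its remainder of order $M$ is at most $C^MM!\,\hbar^M$ per
particle and time step, and it determines the exact weights by Borel
summation and analytic continuation. The quantum Selberg product becomes an
identity, and each local spectrum has a gap independent of $N$ and $\hbar$.
The proof rests on a Dobrushin contraction for oscillatory integrals.
\end{abstract}

Gutzwiller's formula \cite{Gutzwiller} keeps the gaussian term of each
periodic orbit. The next terms were computed with Feynman graphs by Gaspard
and Alonso \cite{GA}. Vattay \cite{Vattay}, and then Vattay and Rosenqvist
\cite{VR}, obtained them from ordinary differential equations. They
attached a local Schr\"odinger problem to each orbit $p$ and wrote the
spectral determinant as $\prod_p\prod_l(1-R_p^le^{iS_p/\hbar})$, where the
local eigenvalues $R_p^l$ are expanded in $\hbar$. That construction is
formal and treats one body. Its extension to many body systems and fields
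was left open in Ref.~\cite{Vattay}.

For a fixed orbit in a fixed dimension the expansion has since been made
rigorous \cite{Guillemin,Zelditch,SZ}. Faure \cite{Faure} reached times
$C\log(1/\hbar)$, with any $C$, for Anosov maps of the torus, and Moy
\cite{Moy} recently treated logarithmic times for perturbed Anosov flows.
The dimension is fixed in these theorems. For linear cat maps the gaussian
formula is exact \cite{Keating}. Periodic orbit theories of many body
systems have been developed at the gaussian level \cite{RUT,WG}. Gutkin and
Osipov \cite{GO} introduced coupled cat maps to study the regime in which
$N$ grows together with $1/\hbar$. We know of no bound on the quantum
corrections of a nonlinear system in that regime, or for $N\to\infty$ at
fixed $\hbar$.

Here we treat nonlinear coupled cat maps for all $N$ and $T$ at once. We
prove that
\begin{equation}
\Tr \hat U^T=\sum_{\phi^*}
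\frac{\exp\left(\frac{i}{\hbar}S(\phi^*)+\sum_{x}c_x(i\hbar)\right)}
{|\det(1-{\cal M})|^{1/2}}
\label{main}
\end{equation}
for $\hbar<\hbar_0$, with $\hbar_0$ independent of $N$ and $T$. The outer
sum runs over the points of period $T$, with action $S(\phi^*)$ and
stability matrix ${\cal M}$. The inner sum runs over the $NT$ points of
space-time. Each $c_x$ is $O(\hbar)$, depends exponentially weakly on the
distant parts of the orbit, and has a full expansion with uniform
remainders (Theorem 1). From this we obtain the exact product over local
spectra (Theorem 2).

The difficulty is to do stationary phase in $NT$ dimensions at fixed
$\hbar$. For positive Laplace integrals, expansions uniform in the dimension
are known from the work of Helffer and Sj\"ostrand \cite{HS,Sj} and from
constructive field theory \cite{EMS}. Without a lattice structure they are
known in dimensions small compared with the large parameter \cite{KK}.
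Complex actions have been treated by cluster expansions in small field
regions \cite{BFKT}. Our integrand has modulus one, and we assume no small
coupling. We integrate over one site at a time, as in Dobrushin's uniqueness
theorem \cite{Dobrushin}. A complex version of this dynamics was used by
Liu, Wang, Yin and Yu \cite{LWYY} to exclude zeros of partition functions of
discrete models with nearly positive weights. The new step here is that one
site integration contracts an analytic seminorm even when the weight is
purely oscillatory.

\section{The lattice map and its periodic orbits}

The particles sit on the $N$ vertices $j$ of a graph $\Gamma$ of degree at
most $d$. Their coordinates and momenta are taken modulo 1, and one time
step is
\begin{equation}
p'=p+\nabla Y(q),\qquad q'=q+p',\qquad
Y(q)=\tfrac12\,q\cdot Bq+\sum_{j\in\Gamma}V_j(q).
\end{equation}
We make two assumptions, with positive constants $A,\rho,\gamma$.

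\medskip\noindent
(A1) $B$ is a symmetric integer matrix with $|B_{ij}|\le A$, and $B_{ij}=0$
unless $i$ and $j$ are equal or adjacent. The function $V_j$ depends only on
$q_j$ and the neighbouring coordinates. It is real for real $q$, has period
1 in each variable, and is holomorphic and bounded by $A$ for
$|\im q|_\infty<\rho$.

\medskip\noindent
(A2) For every $j$, with $q$ ranging over real values,
$$\inf_q\partial_j^2Y-\sum_{i\ne j}\sup_q|\partial_i\partial_jY|\ge\gamma .$$

\noindent
The second assumption is a cone condition for hyperbolicity. From now on $C$
and $c$ denote positive constants which may change from line to line and
{\em depend only on $d,A,\rho,\gamma$}.

We quantize in the usual way \cite{HB}. Let $n$ be even and
$\hbar=1/(2\pi n)$. Wave functions live on the grid
$(n^{-1}\Z/\Z)^\Gamma$, and the propagator is the unitary matrix
\begin{equation}
\hat U(q',q)=(in)^{-N/2}
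\exp\left\{\frac{i}{\hbar}\left(\tfrac12|q'-q|^2+Y(q)\right)\right\}.
\end{equation}
Since $n$ is even, it is well defined modulo 1.

A closed path of $T$ steps is a field $\phi$ on the space-time graph
$\Omega=\Gamma\times(\Z/T\Z)$, in which consecutive times at the same vertex
are also adjacent. For $x=(j,t)$ put $V_x(\phi)=V_j(\phi_t)$, and let
$V=\sum_xV_x$. The action of the path is
$$\sum_t\left(\tfrac12|\phi_{t+1}-\phi_t|^2+Y(\phi_t)\right)
=\tfrac12\,\phi\cdot K\phi+V(\phi),$$
where $K$ is a symmetric integer matrix. The points of period $T$ correspond
to the fields $\phi^*\in[0,1)^\Omega$ for which
$m=K\phi^*+\nabla V(\phi^*)$ is an integer vector. The integers $m_x$ are
the symbols of the orbit \cite{GO,Code}, and $|m_x|\le C$. Given $m$, we
switch on the nonlinearity with a parameter $s\in[0,1]$:
\begin{equation}
S_s(\phi)=\tfrac12\,\phi\cdot K\phi+sV(\phi)-m\cdot\phi .
\end{equation}
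In (\ref{main}), $S$ stands for $S_1$.

The second derivatives of $V_j$ have mean zero on the torus. Hence (A2)
holds for $\frac12q\cdot Bq$, and by convexity of the condition it holds for
all $s$. The kinetic term adds equal amounts to the two terms of (A2).
Therefore the numbers $a_x=\inf\partial_x^2S_s$ and
$J_{xy}=\sup|\partial_x\partial_yS_s|$ satisfy
\begin{equation}
a_x-\sum_{y\ne x}J_{xy}\ge\gamma .
\label{dom}
\end{equation}
In particular $S_s$ is strongly convex and has a single critical point
$\phi^*_s$, with $\phi_1^*=\phi^*$. Diagonal dominance gives
$|K^{-1}u|_\infty\le|u|_\infty/\gamma$, so $|\phi_s^*|_\infty\le C$. The map
$\phi\mapsto K\phi+\nabla V(\phi)$ is a bijection of $\R^\Omega$, and it
changes by $K\ell$ when $\phi$ is shifted by an integer vector $\ell$. Thus
the symbols of the periodic points form a complete set of representatives of
$\Z^\Omega/K\Z^\Omega$.

We need two facts about stability. The first is Hill's formula \cite{BT},
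\begin{equation}
\det S_1''(\phi^*)=|\det(1-{\cal M})| .
\label{hill}
\end{equation}
The second is uniform hyperbolicity. An eigenvalue of ${\cal M}$ of modulus
$e^{\omega T}$ gives a nonzero solution of
$(2+Y''(\phi_t^*))\xi_t=\xi_{t+1}+\xi_{t-1}$ for which
$e^{-\omega t}|\xi_{j,t}|$ is periodic in $t$. At the maximum of this
quantity (A2) gives
\begin{equation}
2\cosh\omega\ge2+\gamma .
\label{lyap}
\end{equation}

\section{Reduction of the trace to local integrals}

We write $\ep=i\hbar$ and allow $\ep$ to be complex. To each periodic point
we attach the integrals
\begin{equation}
W_s(\ep)=(2\pi\ep)^{-|\Omega|/2}\int e^{-S_s(\phi)/\ep}\,d\phi .
\label{W}
\end{equation}
For $\re\ep>0$ the integral is over $\R^\Omega$. To reach $\ep=i\hbar$ we
move each variable to the curve $\phi_x=y_x+ib\tanh y_x$, with $b=\rho/2$.
On this contour $V=O(|\Omega|)$, and diagonal dominance gives
\begin{equation}
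\begin{split}
\re S_s&\ge c|y|_2^2-C|\Omega|,\\
\im S_s&\ge b\sum_x|y_x|\Big(K_{xx}|\tanh y_x|-\sum_{z\ne x}|K_{xz}|\Big)
-C|\Omega|\ \ge\ b\gamma|y|_1-C|\Omega| .
\end{split}
\label{contour}
\end{equation}
So the deformed integral converges and is continuous in $(s,\ep)$ for
$0\le\arg\ep\le\pi/2$. By Cauchy's theorem it equals the real integral when
$\arg\ep<\pi/2$. The same holds with a factor $V_x$ in the integrand.

The trace is reduced to these integrals by Poisson summation, as for a
single cat map \cite{Keating,BK}. Put
$F(\phi)=\exp\{2\pi in(\frac12\phi\cdot K\phi+V(\phi))\}$. For integer
$\ell$ we have $F(\phi+\ell)=F(\phi)e^{2\pi in\,\ell\cdot K\phi}$, so $F$ is
periodic on the grid. The entire function
$\chi(\phi)=\prod_x\pi^{-1/2}\int_0^1e^{-(\phi_x-y)^2}dy$ satisfies
$\sum_\ell\chi(\phi-\ell)=1$, and $\sum_\ell|\chi(\phi-\ell)|$ is bounded on
the contour. Since $\chi F$ is a Schwartz function,
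$$\sum_{\phi\in(n^{-1}\Z/\Z)^\Omega}F(\phi)
=\sum_{\phi\in n^{-1}\Z^\Omega}\chi(\phi)F(\phi)
=n^{|\Omega|}\sum_{m'\in\Z^\Omega}\int\chi F\,e^{-2\pi in\,m'\cdot\phi}\,d\phi .$$
Write $m'=m-K\ell$, where $m$ is the symbol of a periodic point. A shift of
$\phi$ turns the integral into
$\int\chi(\phi-\ell)e^{iS_1(\phi)/\hbar}d\phi$. We move it to the contour,
which the gaussian decay of $\chi$ permits, and sum over $\ell$ under the
integral sign, which (\ref{contour}) permits. The result is
\begin{equation}
\Tr\hat U^T=\sum_{\phi^*}W_1(i\hbar).
\label{poisson}
\end{equation}
This identity is elementary. The task is to show that $W_1$ stays close to
its gaussian value, on the logarithmic scale and per lattice point, however
large $\Omega$ is.

In the next four sections $m$ and $s$ are fixed, we write $S=S_s$, and $\ep$
lies in the half disk
$${\cal H}=\{\ep:\ \re\ep>0,\ |\ep|<\hbar_0\}.$$
No estimate will deteriorate as $\ep$ approaches the imaginary axis.

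\section{The analytic seminorm}

For a smooth function $f$ on $\R^\Omega$ and a multi-index $\alpha$ put
\begin{equation}
[f]_\alpha=\frac1{\alpha!}\sup|\partial^\alpha f|,\qquad
\|f\|_\sigma=\sum_{\alpha\ne0}[f]_\alpha\,\sigma^{|\alpha|}.
\end{equation}
Similar norms are used in renormalization group work \cite{BS}. The seminorm
has three properties in which the dimension does not appear. First,
\begin{equation}
|f(u)-f(u')|\le\sigma^{-1}\|f\|_\sigma\,|u-u'|_\infty .
\label{lip}
\end{equation}
Second, let $\Psi$ map $\R^\Omega$ into itself and put
$\omega_x(z)=\sum_{\beta\ne0}[\Psi_x]_\beta z^\beta$. At every point, the
nonconstant part of the Taylor series of $f\circ\Psi$ is majorized by
$\sum_{\alpha\ne0}[f]_\alpha\prod_x\omega_x(z)^{\alpha_x}$. Hence
\begin{equation}
\|f\circ\Psi\|_\sigma\le\|f\|_{\sigma'}\quad\mbox{if}\quad
\|\Psi_x\|_\sigma\le\sigma'\ \mbox{ for all }x.
\label{comp}
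\end{equation}
Third, $\sum_x\alpha_x(\alpha_x-1)\le|\alpha|(|\alpha|-1)$, so the Laplacian
in all the variables obeys
\begin{equation}
\sup|\Delta f|+\|\Delta f\|_\sigma\le\frac{d^2}{d\sigma^2}\|f\|_\sigma
\le\frac{2}{\delta^2}\,\|f\|_{\sigma+\delta}\qquad(\delta>0).
\label{lap}
\end{equation}
By Cauchy's estimates $\|V_x\|_\sigma\le C$ for $\sigma\le\rho/2$.

We shall use a radius $\tau\le\rho/8$. It is subject to finitely many
smallness conditions which involve only $d,A,\rho,\gamma$. The threshold
$\hbar_0$ is chosen after $\tau$.

\section{Integration over one site}

Fix $x\in\Omega$. Write $w=\phi_x$, and let $v$ be the other variables within
distance 2 of $x$. Their number is at most $C$. Let $h(w,v)$ be the sum of
the terms of $S$ which contain $w$. Its second and third derivatives are
bounded by $C$ when the imaginary parts are at most $\rho/2$. For a function
$g(w)$ define
\begin{equation}
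Eg(v)=\frac{\int_\R g(w)e^{-h(w,v)/\ep}dw}{\int_\R e^{-h(w,v)/\ep}dw}.
\end{equation}
We shall compare this with its classical value $g(w^*(v))$, where $w^*(v)$
minimizes $h$.

Since $\partial_w^2h\ge\gamma$, the implicit function theorem continues
$w^*$ holomorphically to a polydisk of radius $c$ about each real point
$v_0$, with $|w^*(v)-w^*(v_0)|\le C$. For real $v$ we have
$|\partial_yw^*|\le J_{xy}/a_x$. By (\ref{dom}) there is a constant
$\theta_0<1$ with $\sum_yJ_{xy}\le\theta_0a_x$. Cauchy's estimates for the
higher derivatives then give
\begin{equation}
\|w^*\|_\sigma\le\theta_0\sigma+C\sigma^2\qquad(\sigma\le c).
\label{wstar}
\end{equation}
Choose constants $\kappa>1$ and $\theta_1<1$ with
$\kappa\theta_0<\theta_1$. Let $v$ be complex, with
$|v-v_0|_\infty\le\kappa\tau$. For small $\tau$, (\ref{wstar}) gives
$|w^*(v)-w^*(v_0)|\le(\theta_1-c)\tau$ and $\|w^*\|_\tau\le\theta_1\tau$.

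Suppose that $\im\ep\ge0$. In the other case we use the mirror image of the
following contour. Take the segment through $w^*(v)$ in the direction
$e^{i\pi/8}$ which ends on the lines $\im w=\pm\theta_1\tau$. Continue it to
$+\infty$ along the upper line and to $-\infty$ along the lower line. Each
half of the segment has length between $c\tau$ and $C\tau$. Put
$\zeta=w-w^*(v)$ and $h^*=h(w^*(v),v)$.

On the segment $\partial_w^2h=h_2+O(\tau)$, where
$h_2=\partial_w^2h(w^*(v_0),v_0)\ge\gamma$ is real. So
$$h-h^*=\tfrac12\zeta^2(h_2+O(\tau)),\qquad
\partial_wh=\zeta(h_2+O(\tau)).$$
For small $\tau$ the real and imaginary parts of $h-h^*$ are therefore both
at least $c|\zeta|^2$, and $\re\partial_wh\ge c\tau$ at the upper end. On
the upper ray $\re\partial_w^2h\ge\gamma-C\tau>0$, so the last inequality
persists. On the same ray, expansion about the real point $(\re w,\re v)$
gives
$$\im\partial_wh\ge a_x\theta_1\tau-\kappa\tau\sum_yJ_{xy}-C\tau^2
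\ge a_x(\theta_1-\kappa\theta_0)\tau-C\tau^2\ge c\tau .$$
On the lower ray both parts of $\partial_wh$ are at most $-c\tau$, for the
same reasons. Thus both parts of $h-h^*$ grow at least linearly as we move
outwards on either ray. We now fix $\tau$ and let the constants depend on
it. Since $0\le\arg\ep<\pi/2$, we have on the whole contour
\begin{equation}
\re\frac{h-h^*}{\ep}\ge\frac{c}{|\ep|}\min(|\zeta|^2,|\zeta|).
\label{descent}
\end{equation}

If $\|g\|_\tau<\infty$, then $g$ is holomorphic for $|\im w|<\tau$, and
$|g'|\le C\|g\|_\tau$ for $|\im w|\le\theta_1\tau$. Both integrals in $Eg$
can be moved to the contour, because $h=\frac12K_{xx}w^2+O(1+|w|)$ there and
$\re\ep>0$. Replacing $h-h^*$ on the segment by its quadratic Taylor term
costs at most
$C\int|\zeta|^3|\ep|^{-1}e^{-c|\zeta|^2/|\ep|}|d\zeta|=O(|\ep|)$, and the
rays contribute an exponentially small amount. Together with
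(\ref{descent}) this gives
\begin{align*}
\int e^{-(h-h^*)/\ep}dw&=
\left(\frac{2\pi\ep}{\partial_w^2h(w^*,v)}\right)^{1/2}+O(|\ep|),\\
\left|\int(g(w)-g(w^*))e^{-(h-h^*)/\ep}dw\right|&\le C|\ep|\,\|g\|_\tau .
\end{align*}
For small $\hbar_0$ the denominator of $Eg$ therefore does not vanish. So
$Eg$ is holomorphic in the polydisk of radius $\kappa\tau$, and there
\begin{equation}
|Eg(v)-g(w^*(v))|\le C|\ep|^{1/2}\|g\|_\tau .
\label{one}
\end{equation}

We turn this into a bound on derivatives. Let
$\omega(z)=\sum_{\beta\ne0}[w^*]_\beta z^\beta$, and let $(\omega^k)_\beta$
be the coefficient of $z^\beta$ in $\omega^k$. We bound $g\circ w^*$ by its
majorant series, and the difference (\ref{one}) by Cauchy's estimates. For
all $\beta$, including $\beta=0$, this gives
\begin{equation}
[Eg]_\beta\,\tau^{|\beta|}\le\sum_{k\ge0}P_{\beta k}\,[g]_k\,\tau^k,
\label{matrix}
\end{equation}
where $P_{00}=1$, $P_{\beta0}=0$ for $\beta\ne0$, and
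$$P_{\beta k}=\tau^{|\beta|-k}(\omega^k)_\beta
+C|\ep|^{1/2}\kappa^{-|\beta|}\qquad(k\ge1).$$
The index $\beta$ has boundedly many components. Hence, for small $\hbar_0$,
\begin{equation}
\sum_\beta P_{\beta k}\le\theta_1^k+C|\ep|^{1/2}
\le\theta:=\frac{1+\theta_1}{2}<1\qquad(k\ge1).
\label{column}
\end{equation}
The operator $E$ is not a positive average, and it need not contract the
supremum norm. What (\ref{column}) shows is that it contracts everything
which depends on $w$, while it leaves constants unchanged.

\section{Relaxation on the whole lattice}

Let $\|f\|_\tau<\infty$, and let $E_xf$ be the result of applying $E$ to the
variable $\phi_x$ of $f$. It does not depend on $\phi_x$. By Fubini's
theorem,
\begin{equation}
\int (E_xf)\,e^{-S/\ep}d\phi=\int f\,e^{-S/\ep}d\phi .
\label{inv}
\end{equation}
Call $\mu_\alpha(f)=[f]_\alpha\tau^{|\alpha|}$, for $\alpha\ne0$, the
weights of $f$. A derivative of $E_xf$ acts either on $f$ or on the kernel
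of $E$. The Leibniz rule and (\ref{matrix}), applied to
$g=\partial^{\alpha'}f/\alpha'!$, give
\begin{equation}
\mu_\alpha(E_xf)\le\mu_\alpha(f)+
\sum_{\alpha'+\beta=\alpha}\ \sum_{k\ge1}P_{\beta k}\,\mu_{\alpha'+ke_x}(f)
\qquad(\alpha_x=0),
\end{equation}
where $e_x$ is the unit multi-index at $x$. Thus $E_x$ leaves in place the
weights with $\alpha_x=0$. By (\ref{column}) it spreads each other weight
over various indices and multiplies its total by at most $\theta$.

This has two consequences. First, let $X$ contain all the variables on which
$f$ depends, and let $E_X$ be the product of the $E_x$, $x\in X$, in any
order. Each weight of $f$ stays in place until we reach the first $x$ with
$\alpha_x>0$. There its total is multiplied by at most $\theta$, and later
steps do not increase it. Hence
\begin{equation}
\|E_Xf\|_\tau\le\theta\,\|f\|_\tau .
\label{sweep}
\end{equation}
Second, $\|E_xf\|_\tau\le\|f\|_\tau-(1-\theta)\sum_{\alpha_x>0}\mu_\alpha(f)$.
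At the classical solution $w^*$ equals $(\phi_s^*)_x$, so (\ref{one}) gives
\begin{equation}
|E_xf(\phi_s^*)-f(\phi_s^*)|\le C\sum_{k\ge1}\mu_{ke_x}(f)
\le C\left(\|f\|_\tau-\|E_xf\|_\tau\right).
\label{tele}
\end{equation}
The right side telescopes along any sequence of integrations.

Now let $X_0$ contain the variables of $f$, and let $X_k$ be the set of
points within distance $2k$ of $X_0$. Put $f_0=f$ and
$f_{k+1}=E_{X_k}f_k$. Then $f_k$ depends only on the variables in $X_k$, and
$\|f_k\|_\tau\le\theta^k\|f\|_\tau$ by (\ref{sweep}). By (\ref{tele}) the
numbers $f_k(\phi_s^*)$ converge to a limit $\langle f\rangle_s$. Using also
(\ref{lip}) and $|\phi_s^*|_\infty\le C$, we get
\begin{align}
|\langle f\rangle_s-f(\phi_s^*)|&\le C\|f\|_\tau,\label{apriori}\\
|\langle f\rangle_s-f_k(u)|&\le C\theta^k\|f\|_\tau(1+|u|_\infty)
\qquad(u\in\R^\Omega).\label{conv}
\end{align}
Letting $k\to\infty$ in (\ref{inv}), we find
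$$\int f\,e^{-S/\ep}d\phi=\langle f\rangle_s\int e^{-S/\ep}d\phi .$$

We have not yet divided by the integral on the right, and can now show that
it does not vanish. Taking $f=V_x$ gives
$\partial_sW_s=-\ep^{-1}\sum_x\langle V_x\rangle_sW_s$, with
$|\langle V_x\rangle_s|\le C$. The integral $W_0$ is gaussian and is not
zero. Gronwall's inequality gives $|W_s|\ge|W_0|e^{-C|\Omega|/|\ep|}$, and
by continuity this also holds at $\ep=i\hbar$. So $\langle V_x\rangle_s$ is
a ratio of two integrals with a nonzero denominator. It is holomorphic in
${\cal H}$, and continuous in $(s,\ep)$ up to the points $\ep=i\hbar$,
$0<\hbar<\hbar_0$. Solving the equation for $W_s$, we obtain
\begin{equation}
W_1=(\det K)^{-1/2}\exp\left\{-\frac1\ep\Big(S_0(\phi_0^*)
+\sum_x\int_0^1\langle V_x\rangle_s\,ds\Big)\right\}.
\label{logW}
\end{equation}

The construction is local. Consider two periodic orbits, possibly of
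different periods and of different systems with the same $d,A,\rho,\gamma$.
We say that they {\em agree to distance $R$} at $x$ and $x'$ if the balls of
radius $R$ about these points can be identified, with $x$ going to $x'$, so
that the edges, the entries of $K$, the symbols, and the functions $V_y$ at
distance less than $R$ all correspond. Start from $f=V_x$, with $X_0$ the
ball of radius 1, and use the same order of integration in both systems.
The two functions $f_k$ are then identical as long as $2k+1\le R$. Putting
$u=0$ in (\ref{conv}) gives
\begin{equation}
|\langle V_x\rangle_s-\langle V_{x'}\rangle'_s|\le C\theta^{R/2},
\label{local}
\end{equation}
where the prime marks the second orbit.

\section{Differential equations for the corrections}

In Ref.~\cite{Vattay} the amplitude is transported by a classical velocity
field, and the Laplacian couples successive orders in $\hbar$. We use the
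same mechanism on the space of whole paths, as is done for Laplace integrals
in Ref.~\cite{Sj}. Let $\Phi_\eta$ be the flow of
\begin{equation}
\frac{d\phi}{d\eta}=-\nabla S(\phi),
\label{flow}
\end{equation}
which carries every path to $\phi_s^*$, and define
\begin{equation}
D_sf=\int_0^\infty\Delta(f\circ\Phi_\eta)\,d\eta .
\label{D}
\end{equation}

We first show that the flow improves analyticity. For a short Euler step
$\Psi(\phi)=\phi-\delta\nabla S(\phi)$ and $\sigma\le4\tau$, (\ref{dom})
gives
$$\|\Psi_x\|_\sigma\le\sigma\Big(1-\delta a_x+\delta\sum_{y\ne x}J_{xy}\Big)
+C\delta\sigma^2\le\sigma e^{-\gamma\delta/2}.$$
Here $C$ bounds the third and higher derivatives of $S$ and does not depend
on $\tau$, so the last step is our final smallness condition on $\tau$.
Apply (\ref{comp}) to $k$ steps of length $\eta/k$. As $k\to\infty$ these
converge to $\Phi_\eta$ with all derivatives, locally uniformly. Fatou's
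lemma gives
\begin{equation}
\|f\circ\Phi_\eta\|_\sigma\le\|f\|_{\sigma e^{-\gamma\eta/2}}
\qquad(\sigma\le4\tau).
\label{smooth}
\end{equation}

Let $\tau\le\sigma<\sigma'\le2\tau$ and $\lambda=e^{\gamma\eta/2}$. While
$\lambda\le2$, we use (\ref{smooth}) at the radius $\lambda\sigma'$, which
exceeds $\sigma$ by at least $\sigma'-\sigma+\tau\gamma\eta/2$. For
$\lambda\ge2$ we use it at the radius $2\sigma'$, together with
$\|f\|_{2\sigma'/\lambda}\le(2/\lambda)\|f\|_{\sigma'}$. Then (\ref{lap})
gives
\begin{equation}
\begin{split}
\sup|D_sf|+\|D_sf\|_\sigma&\le\|f\|_{\sigma'}\int_0^\infty
\left(\frac{2}{(\sigma'-\sigma+\tau\gamma\eta/2)^2}
+\frac{4e^{-\gamma\eta/2}}{\tau^2}\right)d\eta\\
&\le\frac{C}{\sigma'-\sigma}\,\|f\|_{\sigma'}.
\end{split}
\end{equation}
The integration over $\eta$ has recovered one of the two derivatives lost to
the Laplacian. Dividing $[\tau,2\tau]$ into $M$ equal steps, we obtain
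\begin{equation}
\sup|D_s^Mf|+\|D_s^Mf\|_\tau\le(CM)^M\|f\|_{2\tau}\le C^MM!\,\|f\|_{2\tau}.
\label{gevrey}
\end{equation}

The function $g=f\circ\Phi_\eta$ satisfies
$\partial_\eta g=-\nabla S\cdot\nabla g$. It has bounded first and second
derivatives and tends to $f(\phi_s^*)$ as $\eta\to\infty$. Integration by
parts against $e^{-S/\ep}$ gives
$\partial_\eta\langle g\rangle_s=-\ep\langle\Delta g\rangle_s$. Integrating
over $\eta$, we find
$\langle f\rangle_s=f(\phi_s^*)+\ep\langle D_sf\rangle_s$, and by iteration
\begin{equation}
\langle f\rangle_s=\sum_{k=0}^{M-1}\ep^k(D_s^kf)(\phi_s^*)
+\ep^M\langle D_s^Mf\rangle_s .
\label{exp}
\end{equation}
By (\ref{apriori}) and (\ref{gevrey}), the last term is at most
$C^MM!\,|\ep|^M\|f\|_{2\tau}$.

The point $\phi_s^*$ is fixed by the flow. So the Taylor coefficients of
$f\circ\Phi_\eta$ at this point obey a triangular system of linear ordinary
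differential equations in $\eta$. The coefficient of $\ep^k$ in (\ref{exp})
needs only those of order at most $2k$.

\section{The exact trace formula}

Insert (\ref{exp}) with $f=V_x$ and $M=2$ into (\ref{logW}). Since
$\frac{d}{ds}S_s(\phi_s^*)=V(\phi_s^*)$, the terms with $k=0$ complete the
classical action. This gives
\begin{equation}
W_1={\cal A}\,\exp\Big(-\frac{S_1(\phi^*)}{\ep}+\sum_xc_x(\ep)\Big),\qquad
c_x(\ep)=-\ep\int_0^1\langle D_s^2V_x\rangle_s\,ds,
\label{cx}
\end{equation}
where ${\cal A}$ does not depend on $\ep$. Let $\ep$ tend to zero through
positive values at fixed $\Omega$. Laplace's method and (\ref{hill}) show
that ${\cal A}=|\det(1-{\cal M})|^{-1/2}$. The function $c_x$ inherits
holomorphy and boundary continuity from $\langle V_x\rangle_s$. By
(\ref{exp}) its expansion coefficients are
\begin{equation}
c_x^{(k)}=-\int_0^1(D_s^{k+1}V_x)(\phi_s^*)\,ds ,
\label{coef}
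\end{equation}
and the remainder of order $M$ is
$-\ep^M\int_0^1\langle D_s^{M+1}V_x\rangle_s\,ds$.

It remains to carry (\ref{local}) over to $c_x$ without losing a factor
$1/\ep$. Put $\delta=\theta^{R/2}$ and
$G(\ep)=\int_0^1(\langle V_x\rangle_s-\langle V_{x'}\rangle'_s)\,ds$. Then
$|G|\le C\delta$ and $|G-g_0-g_1\ep|\le C|\ep|^2$, where $g_0$ and $g_1$ are
given by (\ref{exp}). Letting $\ep\to0$ gives $|g_0|\le C\delta$, and taking
$\ep=\hbar_0\delta^{1/2}/2$ gives $|g_1|\le C\delta^{1/2}$. Therefore
$$|c_x-c'_{x'}|=\frac{|G-g_0-g_1\ep|}{|\ep|}
\le C\min\Big(|\ep|,\ \frac{\delta}{|\ep|}+\delta^{1/2}\Big)
\le C\delta^{1/2}.$$
With (\ref{poisson}) we have proved the following.

\medskip\noindent
{\bf Theorem 1.} {\em Assume (A1) and (A2). There are constants
$\hbar_0,C,c>0$, depending only on $d,A,\rho,\gamma$, such that
(\ref{main}) holds for every $N$, every $T\ge1$ and every even $n$ with
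$\hbar=1/(2\pi n)<\hbar_0$. The corrections $c_x$ are holomorphic in
${\cal H}$ and continuous up to the points $i\hbar$, $0<\hbar<\hbar_0$. In
${\cal H}$ and at these points they have two properties.

(a) For every $M\ge1$, with the coefficients (\ref{coef}),
\begin{equation}
\Big|c_x(\ep)-\sum_{k=1}^{M-1}c_x^{(k)}\ep^k\Big|\le C^MM!\,|\ep|^M .
\label{rem}
\end{equation}

(b) If two orbits agree to distance $R$ at $x$ and $x'$, then
$|c_x(\ep)-c'_{x'}(\ep)|\le Ce^{-cR}$.}

\medskip
Keeping the corrections of order less than $M$ gives the logarithm of each
orbit weight with an error at most $NT\,C^MM!\,\hbar^M$. Taking $M$ of order
$1/\hbar$ reduces the error to $CNTe^{-c/\hbar}$. The truncated series thus
gives each weight to small relative error for $NT\ll e^{c/\hbar}$.

For larger systems the series still determines the weights. By the
Nevanlinna--Sokal theorem \cite{Sokal}, a function which is holomorphic in
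the disk $\re(1/\ep)>1/\hbar_0$ and satisfies (\ref{rem}) there is the Borel
sum of its series in that disk. The disk lies in ${\cal H}$, so analytic
continuation and passage to the boundary give $c_x(i\hbar)$.

For a translation invariant lattice and a periodic pattern of symbols, (b)
shows that the correction per particle and time step converges exponentially
fast as the space-time torus grows in all directions at fixed $\hbar$. The
limit again satisfies (\ref{rem}). Also, if two orbits contain the same
patterns of radius $R$ equally often, their total corrections differ by at
most $CNTe^{-cR}$. This applies to the partner orbits of Ref.~\cite{GO}.

\section{Local spectra and the quantum Selberg product}

Let $p$ be a prime orbit with period $T_p$, action $S_p$ and symbols $m_t$.
Its local problem is the kicked motion in $\R^\Gamma$ with $Y$ replaced by
$Y_t(q)=Y(q)-m_t\cdot q$. We put each coordinate on the curve
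$q_j=y_j+ib\tanh y_j$ and let ${\cal L}_t$ be the operator on $L^2(dy)$ with
kernel
$$(2\pi i\hbar)^{-N/2}\exp\Big\{\frac{i}{2\hbar}
\Big(\sum_j(q_j'-q_j)^2+Y_t(q)+Y_{t+1}(q')\Big)\Big\}
\prod_j\frac{dq_j}{dy_j}.$$
Since $\tanh$ is increasing, $\im(q_j'-q_j)^2\ge0$. As in (\ref{contour}),
$\im Y_t\ge b\gamma|y|_1-CN$. So the kernel is a Schwartz function and
${\cal L}_t$ is of trace class. Denote the nonzero eigenvalues of
${\cal L}_p={\cal L}_{T_p-1}\cdots{\cal L}_0$, with algebraic multiplicity,
by $R_p^le^{iS_p/\hbar}$, $l=0,1,\dots$, in order of decreasing modulus.
They are the counterparts for our system of the local eigenvalues of
Ref.~\cite{Vattay}.

The trace of ${\cal L}_p^r$ is the integral $W_1(i\hbar)$ of the $r$-th
repetition of $p$. By Lidskii's theorem and (\ref{cx}),
\begin{equation}
\sum_l(R_p^l)^r=|\det(1-{\cal M}_p^r)|^{-1/2}
\exp\Big(r\sum_{x\in\Omega_p}c_x^{[r]}(i\hbar)\Big).
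\label{rep}
\end{equation}
Here $\Omega_p$ covers one period and $c_x^{[r]}$ belongs to the $r$-th
repetition. The $r$-th repetition agrees with all later ones to distance
$\lfloor rT_p/2\rfloor-1$. By (b), $c_x^{[r]}$ converges uniformly to a
function $c_x^{[\infty]}$, with error at most $Ce^{-crT_p}$. The
coefficients of each order are bounded uniformly in $r$, so we may pass to
the limit in (\ref{rem}) along a subsequence. Hence $c_x^{[\infty]}$
satisfies (\ref{rem}) with the same constant.

Let $\Lambda_p$ be the product of the moduli of the expanding eigenvalues of
${\cal M}_p$, and put
$R_*=\Lambda_p^{-1/2}\exp\sum_{x\in\Omega_p}c_x^{[\infty]}(i\hbar)$. By
(\ref{lyap}) and (\ref{rep}),
$$\sum_l(R_p^l)^r=R_*^r\left(1+O(re^{-crT_p})\right)\qquad(r\to\infty).$$
The implied constant may depend on $N$ and $p$, but the rate $c$ does not.
Multiplying by $z^r$ and summing, we see that the meromorphic function
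$$\sum_l\frac{zR_p^l}{1-zR_p^l}-\frac{zR_*}{1-zR_*}$$
has no pole in $|z|<e^{cT_p}/|R_*|$. Poles of the sum over $l$ cannot cancel
one another. Therefore $R_*$ occurs exactly once among the $R_p^l$, and all
the others have modulus at most $e^{-cT_p}|R_*|$.

Finally, each prime orbit contributes $T_p$ equal terms to (\ref{poisson})
when $T=rT_p$. So
$$\log\det(1-z\hat U)=-\sum_p\sum_{r\ge1}\frac{z^{rT_p}}{r}\Tr{\cal L}_p^r .$$
At fixed $N$ and $\hbar$ only finitely many different ${\cal L}_t$ occur,
and there are at most $C^{NT}$ points of period $T$. The series, with the
traces written as sums of eigenvalues, thus converges absolutely for small
$|z|$. We have proved the following.

\medskip\noindent
{\bf Theorem 2.} {\em Under the assumptions of Theorem 1, for sufficiently
small $|z|$,
\begin{equation}
\det(1-z\hat U)=\prod_p\prod_l\left(1-z^{T_p}R_p^l\,e^{iS_p/\hbar}\right).
\label{product}
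\end{equation}
The leading local eigenvalue is simple, and
\begin{equation}
R_p^0=\Lambda_p^{-1/2}\exp\sum_{x\in\Omega_p}c_x^{[\infty]}(i\hbar),
\qquad|R_p^l|\le e^{-cT_p}|R_p^0|\quad(l\ge1).
\end{equation}
The functions $c_x^{[\infty]}$ satisfy (\ref{rem}). The constants in this
bound and in the gap do not depend on $N$, $p$ or $\hbar$.}

\medskip
The left side of (\ref{product}) is a polynomial of degree $n^N$. The
expansion of the product in powers of $z$ therefore terminates, and its
zeros give the whole spectrum. The factor with $l=0$ is the many body form
of the leading inverse quantum zeta function of Ref.~\cite{Vattay}.

\section{Example I.}

Take the periodic lattice $\Gamma=(\Z/L\Z)^\nu$ with $L\ge3$, a positive
integer $\mu$, and
$$Y(q)=\frac12\sum_{\langle ij\rangle}(q_i-q_j)^2
+\sum_j\left(\frac{\mu}{2}q_j^2+\frac{g}{4\pi^2}\cos2\pi q_j\right),
\qquad g>0 .$$
For $g=0$ this is the spatiotemporal cat \cite{GO,Code}. Assumption (A2)
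holds with $\gamma=\mu-g$, so both theorems apply for all $g<\mu$. This
range cannot be extended to $g=\mu$. There the uniform mode of the fixed
point $q=0$ is marginal, and its Gutzwiller weight is infinite.

At this fixed point the action has no cubic term, and its quartic term is
$\frac{\pi^2g}{6}\sum_x\phi_x^4$. Let $G$ be the inverse of its Hessian. By
uniqueness of asymptotic expansions we may find the first correction from
the gaussian average $\langle\phi_x^4\rangle=3\ep^2G_{xx}^2$. Theorem 1 then
gives
\begin{equation}
\sum_xc_x(i\hbar)=-i\hbar\,NT\left(\frac{\pi^2g}{2}G_{00}^2+O(\hbar)\right),
\end{equation}
uniformly in $L$ and $T$. We have $G_{00}\ge1/(2\nu+2+\mu)$, since the
Hessian is positive definite with diagonal entries at most $2\nu+2+\mu$. So
the phase of the uncorrected weight is wrong by an amount of order one when
$NT$ reaches $1/\hbar$. The growth of the total correction in proportion to
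$NT$, which Theorem 1 allows, does occur.

\section{Example II.}

The factor $M!$ in (\ref{rem}) is also needed. Take $N=T=1$ and $m=0$, with
$S(q)=\frac\mu2q^2+\frac{g}{4\pi^2}\cos2\pi q$ and $0<g<\mu$. Let $q(y)$ be
the odd increasing solution of $S(q)-S(0)=y^2/2$, and write
$q'(y)=\sum_kb_ky^{2k}$ near zero. The asymptotic series of
$W_1e^{S(0)/\ep}$ is $\sum_k(2k-1)!!\,b_k\ep^k$.

The function $q(y)$ is not entire. If it were, then by Picard's theorem $q$
would omit at most one value, while $S$ would take some value infinitely
often. Then $y^2/2$ would take a value infinitely often, which is absurd.
Hence $\limsup|b_k|^{1/k}>0$.

For each $\delta>0$ the norm $\sum_k|w_k|/(k!\,\delta^k)$ on formal series
$\sum_kw_k\ep^k$ is submultiplicative. If $(|c^{(k)}|/k!)^{1/k}$ tended to
zero, all these norms would be finite for the series of $c$, and hence for
its exponential. This contradicts the previous paragraph. So the series of
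corrections diverges, and $M!$ in (\ref{rem}) cannot be replaced by a
smaller power of $M!$.

\section{Conclusions}

For coupled cat maps with analytic local interactions, the quantum
corrections of the trace formula exist at a fixed small $\hbar$ for any
number of particles and any time. They enter the exponent as a sum of
quasi-local terms, and their expansion follows from the flow (\ref{flow})
with remainders uniform in the volume. With these corrections the trace
formula and the product over local spectra are identities.

The results have two limits. They concern kicked systems which satisfy (A2),
and the proof does not cover flows, billiards or continuum fields. Also, the
truncation errors are relative errors of single orbit weights. The trace
contains exponentially many such weights with strong cancellations, so for
large $NT$ the exact weights are needed to recover the trace itself. The
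representation (\ref{main}) is a partition function of the symbols $m_x$
with a complex, exponentially decaying interaction. It gives an exact
starting point for the study of those cancellations.

\end{document}
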